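\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Tracial Spectral Measures of Matrix Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hein\"avaara's tracial joint spectral measure describes the traces of all functions of a Hermitian pencil $tA+B$. We extend it to Hermitian matrix polynomials of any degree $k$, again for all test functions at once. The resulting measure lives on scalar polynomials of degree at most $k$ and takes positive semidefinite $k\times k$ matrices as values. It is explicit, and the size $k$ is optimal. We also show that Hein\"avaara's identity holds verbatim in degree $k$, with a scalar measure that is positive outside $k+1$ lines. For $k\ge2$ the negative part cannot in general be removed.
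\end{abstract}

\maketitle

\section{Introduction}

Let $k\ge1$, let $A_0,\dots,A_k\in M_n(\C)$ be Hermitian, and put
\[
P(t)=A_0+tA_1+\dots+t^kA_k.
\]
We call $P$ a Hermitian matrix polynomial of degree at most $k$. We write $\V_k$ for the space of real scalar polynomials of degree at most $k$. Given $t_1,\dots,t_m\in\R$ and $g_1,\dots,g_m\in C^2(\R)$, consider the inequality
\begin{equation}\label{jensen}
\frac1n\sum_{i=1}^m\tr g_i(P(t_i))\ \ge\ \sum_{i=1}^m g_i\Big(\frac1n\tr P(t_i)\Big).
\end{equation}
If every $g_i$ is convex, this is Jensen's inequality, term by term. If the $A_j$ commute, it is enough that the sum $G(q)=\sum_ig_i(q(t_i))$ be convex on $\V_k$. We will see that commutativity is not needed.

\begin{cor}\label{corJ}
If $G$ is convex on $\V_k$, then \eqref{jensen} holds for every Hermitian matrix polynomial $P$ of degree at most $k$.
\end{cor}

It matters that the matrices $P(t_i)$ lie on a polynomial curve. The analogous statement for arbitrary linear combinations of the $A_j$ is false; see Remark \ref{clifford}.

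A second consequence concerns the Schatten norms $\|A\|_{S_p}=(\tr|A|^p)^{1/p}$. Hein\"avaara \cite{H} found a single measure that models the $S_p$-norms along a pencil for all $p>0$ simultaneously. This remains true in every degree once a diagonal summand is added.

\begin{cor}\label{corS}
For every $P$ as above there are a diagonal matrix $D$ of size $2nk(k+1)$ with entries in $\V_k$, and a positive measure $\mu$ on $\V_k$, such that
\[
\|P(t)\oplus D(t)\|_{S_p}^p=p(p+1)\int_{\V_k}|q(t)|^p\,d\mu(q)\qquad\text{for all }p>0\text{ and }t\in\R.
\]
\end{cor}

\subsection{Tracial spectral measures}
Call a Borel function $f$ on $\R$ \emph{admissible} if $f(0)=0$ and $f(x)/x$ is locally integrable, and set
\[
H(f)(x)=\int_0^1\frac{1-s}{s}f(sx)\,ds.
\]
Our starting point is \cite[Theorem 1.4]{H}. It states that for Hermitian $A,B$ there is a positive measure $\mu_{A,B}$ on $\R^2$ such that
\begin{equation}\label{hein}
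\tr H(f)(tA+B)=\int_{\R^2}f(at+b)\,d\mu_{A,B}(a,b)
\end{equation}
for all admissible $f$ and all real $t$. This implies Stahl's theorem \cite{St}, formerly the Bessis--Moussa--Villani conjecture.

The result has since been carried over to von Neumann algebras with a trace; see P\u aunescu, R\u adulescu and Thom \cite{PRT} and Zhao \cite[Section 11]{Z}. Dinh, Le and Vuong \cite{DLV} obtained related positive planar measures for the defect created by spectral pinching. All of these representations concern two operators. For the span of three matrices no positive measure exists in general \cite{H22}.

Our main result treats any number of matrices along a polynomial curve.

\begin{thm}\label{main}
Let $P$ be an $n\times n$ Hermitian matrix polynomial of degree at most $k$. There are $q_1,\dots,q_n\in\V_k$ and a compactly supported measure $M=(M_{ij})_{i,j=0}^{k-1}$ on $\V_k$, with values in the real positive semidefinite $k\times k$ matrices, such that the following holds. For $t\in\R$, let $\mu_t$ be the positive measure $\sum_{i,j}t^{i+j}M_{ij}$. Then for all $g\in C^2(\R)$ and $t\in\R$,
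\begin{equation}\label{mainid}
\tr g(P(t))=\sum_{i=1}^n g(q_i(t))+\int_{\V_k}g''(q(t))\,d\mu_t(q).
\end{equation}
The coefficients of $t^k$ in $q_1,\dots,q_n$ are the eigenvalues of $A_k$. Each $q_i$, and each $q$ in the support of $M$, satisfies
\begin{equation}\label{range}
\lambda_{\min}(P(t))\le q(t)\le\lambda_{\max}(P(t))\qquad\text{for all }t\in\R.
\end{equation}
\end{thm}

For $k=1$ the measure $\mu_t$ does not depend on $t$. Then \eqref{mainid} is the counterpart of \eqref{hein} in which translations replace dilations, a representation of the kind studied in \cite{DLV}, and $g=\exp$ gives Stahl's theorem.

One can also keep a scalar measure and the operator $H$. Positivity is then lost only on finitely many lines.

\begin{thm}\label{scalar}
Let $P$ be as in Theorem \ref{main}. Fix real numbers $s_0<\dots<s_k$ and put $\ell_j(t)=\prod_{i\ne j}(t-s_i)$. There are positive Radon measures $\mu^+,\mu^-$ on $\V_k\setminus\{0\}$, with bounded support, such that $\mu=\mu^+-\mu^-$ satisfies
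\begin{equation}\label{scalarid}
\tr H(f)(P(t))=\int f(q(t))\,d\mu(q)
\end{equation}
for all admissible $f$ and all $t\in\R$. For some $R$, the measure $\mu^-$ is carried by the $k+1$ segments $\{c\ell_j:|c|\le R\}$, and on each of them it is at most $\frac{nk}{2}\frac{dc}{|c|}$. If $k=1$, then $\mu^-=0$.
\end{thm}

The case $k=1$ is exactly \eqref{hein}. Each theorem makes one concession when $k\ge2$, and both concessions are necessary.

\begin{thm}\label{sharp}
Let $k\ge2$.
\begin{enumerate}
\item There is a $2\times2$ Hermitian matrix polynomial of degree $k$ for which \eqref{mainid} cannot hold with positive measures $\mu_t$ that form a polynomial in $t$ of degree less than $2k-2$. In particular, the size of $M$ cannot be reduced.
\item There is a $2\times2$ Hermitian matrix polynomial of degree $k$ for which no positive measure satisfies \eqref{scalarid}.
\end{enumerate}
\end{thm}

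\begin{proof}[Proof of Corollary \ref{corJ}]
Use the coefficients of $q$ as coordinates on $\V_k$, so that $\partial_i\partial_jG(q)=\sum_l t_l^{i+j}g_l''(q(t_l))$. Summing \eqref{mainid} over the pairs $(g_l,t_l)$ gives
\[
\sum_l\tr g_l(P(t_l))=\sum_{i=1}^nG(q_i)+\int\sum_{i,j=0}^{k-1}\partial_i\partial_jG\,dM_{ij}\ \ge\ nG\Big(\frac1n\sum_iq_i\Big).
\]
Here the integral is non-negative because both $M$ and the Hessian of $G$ are positive semidefinite. Finally, \eqref{mainid} with $g(x)=x$ shows that $\sum_iq_i=\tr P$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corS}]
The $1\times1$ polynomial $2R\ell_j$ satisfies \eqref{scalarid} with the measure $(1-\frac c{2R})\frac{dc}c$ on $\{c\ell_j:0<c<2R\}$. This measure is at least $\frac12\frac{dc}c$ for $c\le R$. Let $D$ contain $nk$ copies of each of the polynomials $\pm2R\ell_j$. Their measures together dominate $\mu^-$, so $P\oplus D$ satisfies \eqref{scalarid} with a positive measure. Now take $f(x)=|x|^p$.
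\end{proof}

The measure in Theorem \ref{main} has an explicit description, which needs no genericity assumption. Let $X_+$ be the part of the Riemann surface of $\det(\lambda I-P(z))=0$ that lies over the half-plane $\Im z>0$; see Section \ref{notation}. For real $t$ put
\[
K_t=\Im\frac1{t-z}=\frac{\Im z}{|t-z|^2}.
\]

\begin{thm}\label{formula}
There is a unique smooth map $x\mapsto q_x$ from $\overline{X_+}$ to $\V_k$ such that
\begin{enumerate}
\item[(i)] $x\mapsto q_x(t)K_t(x)$ is harmonic on $X_+$ for every real $t$;
\item[(ii)] $q_x(z(x))=\lambda(x)$ whenever $z(x)\ne\infty$.
\end{enumerate}
On $X_+$, away from the branch points of $z$,
\begin{equation}\label{bdef}
\frac{\partial}{\partial z}q_x(t)=\frac{t-\bar z}{z-\bar z}\,b_x(t),
\end{equation}
where $b_x$ is a complex polynomial of degree at most $k-1$. In Theorem \ref{main} one may take $q_1,\dots,q_n$ to be the values of $q_x$ at the $n$ points over $z=\infty$, and $\mu_t$ to be the image of $\frac1\pi|b_x(t)|^2\,dm_2$ under $x\mapsto q_x$.
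\end{thm}

For $P(t)=tA+B$, the polynomial $q_x(t)=\alpha t+\beta$ is the real line through $(z,\lambda)$. By \eqref{bdef}, the Jacobian of $z\mapsto(\alpha,\beta)$ has absolute value $|b_x|^2/\Im z$. So $\mu_t$ has density $\frac1{2\pi}\sum_i|\Im z_i|$, where the $z_i$ are the zeros of $\det(z(A-\alpha)+B-\beta)$. This is the shape of the density in \cite[Theorem 1.7]{H}.

The use of the Riemann surface of the eigenvalues goes back to Stahl \cite{St}; see also \cite{E}. Passing to a quotient of harmonic functions is Doob's $h$-transform \cite{D}. The positivity in Theorem \ref{scalar} comes, as in \cite{H}, from the logarithm of a determinant.

\subsection{Future work}
Theorem \ref{sharp} rules out a positive scalar measure for the operator $H$. We have not been able to decide whether such a measure always exists when $\frac{1-s}s\,ds$ is replaced by another non-zero positive measure on $(0,1]$, depending only on $k$ and integrating every $s^p$ with $p>0$. We leave this open even for $k=2$.

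It does hold for positive semidefinite quadratics. By the matrix Fej\'er--Riesz theorem \cite{RR} these are of the form $S(t)^*S(t)$ with $S$ linear. Applying \eqref{hein} to the Hermitian dilation of $S$ and to $f(x^2)$ gives a positive measure for the operator $f\mapsto\int_0^1\frac{1-s}sf(s^2\,\cdot\,)\,ds$.

\section{Notation and conventions}\label{notation}

Factor $\det(\lambda I-P(z))$ into irreducible polynomials that are monic in $\lambda$. Let $X$ be the disjoint union of their compact Riemann surfaces, with repeated factors counted repeatedly. Then $z$ and $\lambda$ are meromorphic on $X$, and $z$ has degree $n$. The values of $\lambda$ over $z_0\in\C$ are the eigenvalues of $P(z_0)$. In particular, $\lambda$ has poles only over $\infty$, and $\lambda/z^k$ is holomorphic there.

Rellich's theorem \cite[Chapter II, Theorem 6.1]{K} concerns holomorphic families of matrices that are Hermitian for real values of the parameter. It says that near a real point their eigenvalues are given by $n$ holomorphic functions. Applied to $P(z)$ and to $s^kP(1/s)$, it shows that $z$ is unramified over $\R\cup\{\infty\}$.

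Hence the closure of $X_+=\{x:\Im z(x)>0\}$ is a compact surface with smooth boundary $z^{-1}(\R\cup\{\infty\})$. Every component has non-empty boundary, and $\lambda$ is real on the boundary away from its poles. We write $m_2$ for the pullback of planar Lebesgue measure under $z$. Gradients and Laplacians are taken in the coordinate $z$. For smooth $w$ the form $\Delta w\,dm_2$ is conformally invariant, so Green's formula is unaffected by the branch points.

A \emph{form} of degree $k$ is a homogeneous polynomial of degree $k$ in $\cos\theta$ and $\sin\theta$. The map $q\mapsto\cos^k\theta\,q(\tan\theta)$ identifies $\V_k$ with the real forms of degree $k$, and we treat $P$ in the same way. Since $H$ commutes with dilations, it suffices to prove \eqref{scalarid} for forms.

Scalars are identified with multiples of the identity matrix. Results of \cite{H} are numbered as in its arXiv version.

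\section{Proofs of the main results}

We begin with the idea behind Theorem \ref{main}. The real line through $(z,\lambda)$ takes the value $\Im\frac{\lambda}{t-z}\big/K_t$ at $t$, and this is a quotient of two harmonic functions. For $k\ge2$ the numerator has unwanted poles over $\infty$. We remove them by solving a Dirichlet problem on $X_+$. The correction turns out to be a polynomial in $t$ of exactly the right degree.

\begin{lem}\label{qlemma}
There is a unique smooth map $x\mapsto q_x$ satisfying \textup{(i)} and \textup{(ii)} of Theorem \ref{formula}. Every $q_x$ satisfies \eqref{range}, and \eqref{bdef} holds.
\end{lem}

\begin{proof}
Let $\chi$ be a smooth function of $|z|$ that is $0$ near $0$ and $1$ near $\infty$. For $0\le j\le k-2$ put $\varphi_j=\chi\,\Im(\lambda z^{-j-1})$. Away from $z^{-1}(\infty)$, this function is smooth on $\overline{X_+}$ and vanishes on the boundary. It is harmonic in a punctured neighbourhood of $z^{-1}(\infty)$, so $\Delta\varphi_j\,dm_2$ extends to a smooth form on $\overline{X_+}$.

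Let $w_j\in C^\infty(\overline{X_+})$ solve $\Delta w_j=\Delta\varphi_j$ with zero boundary values. Then $e_j=\varphi_j-w_j$ is harmonic on $X_+$. For real $t$ define the harmonic function
\[
h_t=\Im\frac{\lambda}{t-z}+\sum_{j=0}^{k-2}t^je_j.
\]
Near $z^{-1}(\infty)$, summing a geometric series gives
\[
h_t=\Im\frac{t^{k-1}\lambda}{z^{k-1}(t-z)}-\sum_{j=0}^{k-2}t^jw_j,
\]
and the fraction is holomorphic there. Thus $h_t$ is smooth on $\overline{X_+}\setminus z^{-1}(t)$ and vanishes at the boundary points in this set. For $x\in X_+$ put
\begin{equation}\label{qdef}
q_x(t)=\frac{h_t(x)}{K_t(x)}=\frac{\lambda(t-\bar z)-\bar\lambda(t-z)}{z-\bar z}+(t-z)(t-\bar z)\sum_{j=0}^{k-2}t^j\frac{e_j}{\Im z}.
\end{equation}
The right-hand side shows that $q_x\in\V_k$ and that $q_x(z)=\lambda$.

We check smoothness up to the boundary. At a boundary point with $z\neq\infty$, the function $z$ is a local coordinate. So $\Im\lambda/\Im z$ and $e_j/\Im z$ are smooth there. The first fraction on the right of \eqref{qdef} equals $\Re\lambda+(t-\Re z)\Im\lambda/\Im z$, so $q_x(t)$ is smooth. Over $\infty$ the function $1/(t-z)$ is a local coordinate with imaginary part $K_t$, so $h_t/K_t$ is smooth there as well. By interpolation in $t$, the coefficients of $q_x$ are smooth on $\overline{X_+}$. This gives (i) and (ii).

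If $\tilde q_x$ is another such map, then $q_x(t)-\tilde q_x(t)$ is smooth and vanishes over $t$. Its product with $K_t$ is therefore a bounded harmonic function, and it vanishes at all but finitely many boundary points. Hence it is zero, which proves uniqueness.

Let $\beta=\lambda_{\max}(P(t))$. The harmonic function $\beta K_t-h_t$ tends to $0$ at boundary points not over $t$. Near a point $x_0$ over $t$ it equals $(\beta-\lambda(x_0))K_t+o(1)$. By the minimum principle it is non-negative, so $q_x(t)\le\beta$. The lower bound in \eqref{range} is symmetric.

Finally, $q_x$ has real coefficients, so $q_x(\bar z)=\bar\lambda$. Apply $\partial/\partial z$ to this identity. Since $\bar z$ and $\bar\lambda$ are antiholomorphic, the polynomial $\partial q_x/\partial z$ vanishes at $t=\bar z$. This is \eqref{bdef}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{formula}]
Fix $t\in\R$ and $g\in C^2(\R)$. Write
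\[
y=\Im z,\qquad u(x)=q_x(t),\qquad w=K_t\,g(u).
\]
Both $K_t$ and $K_tu$ are harmonic, so $K_t\Delta u+2\nabla K_t\cdot\nabla u=0$. It follows that $\Delta w=K_t\,g''(u)|\nabla u|^2$. By \eqref{bdef},
\[
|\nabla u|^2=4\Big|\frac{\partial u}{\partial z}\Big|^2=\frac{|t-z|^2}{y^2}|b_x(t)|^2.
\]
Therefore
\[
y\,\Delta w=g''(q_x(t))\,|b_x(t)|^2.
\]

Apply Green's formula to $w$ and the harmonic function $y$ on the part of $X_+$ where $\varepsilon<|z-t|<1/\varepsilon$. Both functions vanish over the real line. For small $\varepsilon$, the rest of the boundary consists of $n$ semicircles of radius $\varepsilon$ and $n$ semicircles of radius $1/\varepsilon$.

With $z=t+re^{i\theta}$ we have $y=r\sin\theta$ and $K_t=r^{-1}\sin\theta$. So the flux through a semicircle, in the direction of increasing $r$, is
\[
\int_0^\pi(y\,\partial_rw-w\,\partial_ry)\,r\,d\theta=\int_0^\pi\big(r\,\partial_r[g(u)]-2g(u)\big)\sin^2\theta\,d\theta.
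\]
Since $u$ is smooth on $\overline{X_+}$, the term $r\,\partial_r[g(u)]$ is $O(r)$ as $r\to0$ and $O(1/r)$ as $r\to\infty$. The flux thus tends to $-\pi g(u(x_0))$, where $x_0$ is the point over $t$ or $\infty$ to which the semicircle shrinks. By (ii), the values of $u$ over $t$ are the eigenvalues of $P(t)$. We obtain
\[
\lim_{\varepsilon\to0}\int_{\varepsilon<|z-t|<1/\varepsilon}g''(q_x(t))\,|b_x(t)|^2\,dm_2=\pi\tr g(P(t))-\pi\sum_{i=1}^ng(q_i(t)).
\]

The choice $g(x)=x^2$ shows that $x\mapsto b_x(t)$ lies in $L^2(m_2)$. For general $g$ the limit is then the integral over $X_+$, by dominated convergence. This proves \eqref{mainid}.

By interpolation in $t$, the coefficients $b_{x,0},\dots,b_{x,k-1}$ of $b_x$ lie in $L^2(m_2)$. Let $M_{ij}$ be the image of $\frac1\pi\Re(b_{x,i}\overline{b_{x,j}})\,dm_2$ under $x\mapsto q_x$. Then $M$ is positive semidefinite and $\sum t^{i+j}M_{ij}=\mu_t$. Its support lies in the compact set $\{q_x:x\in\overline{X_+}\}$, on which \eqref{range} holds.

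Lastly, divide (ii) by $z^k$ and let $x$ tend to a point over $\infty$. This identifies the coefficients of $t^k$ in the $q_i$ with the eigenvalues of $A_k$.
\end{proof}

We turn to Theorem \ref{scalar}, and work with forms. The plan is to move the zeros of a scalar form around the circle, one at a time. Each move produces a positive measure. Signed terms appear only when we pass from one zero to the next.

First we smooth the problem. Let $\zeta$ be a random point of the unit disc with a smooth, compactly supported, radial density, and let $Q(\theta)=\Re(\zeta e^{ik\theta})$. Put
\begin{align*}
V(\theta,y)&=\E\log\big|\det(y-Q(\theta)-P(\theta))\big|,\\
T(\theta,y)&=\E\,\#\{\text{eigenvalues of }P(\theta)+Q(\theta)\text{ greater than }y\}.
\end{align*}
The variable $Q(\theta)$ has a smooth density that does not depend on $\theta$. So $V$ and $T$ are traces of smooth functions of $y-P(\theta)$, and are smooth on $\R^2$.

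For $q\in\V_k$, the function $V(\theta,q(\theta))$ is smooth and $\pi$-periodic. Let $F_q$ be the bounded $\pi$-periodic holomorphic function on the upper half-plane that has this real part on $\R$ and is real at $i\infty$. It is smooth up to the boundary and depends smoothly on $q$. Define
\[
\rho(q,\theta)=\frac1\pi\big(nk-\Im F_q'(\theta)\big).
\]

\begin{lem}\label{rholemma}
The function $\rho$ has the following properties.
\begin{enumerate}
\item[(a)] The integral of $\rho(q,\cdot)$ over a period is $nk$, and $\rho(q,\theta)\ge\big|\frac d{d\theta}T(\theta,q(\theta))\big|$.
\item[(b)] Let $q$ range over a compact set of forms having $k$ simple real zeros modulo $\pi$. There are $\delta,c_0>0$, independent of the law of $\zeta$, such that for $c\ge c_0$
\[
\rho(cq,\theta)=-\sgn(q'(r))\,\frac d{d\theta}T(\theta,cq(\theta))
\]
if $|\theta-r|<\delta$ for a zero $r$ of $q$. For all other $\theta$ we have $\rho(cq,\theta)=0$ and $T(\theta,cq(\theta))\in\{0,n\}$.
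\item[(c)] Let $q_r(\theta)=\sin(\theta-r)\Pi(\theta)$, where $\Pi$ is a fixed real form of degree $k-1$. If $\sin(\tau-r)\ne0$, then
\[
\big(\partial_r+\cot(\tau-r)\,c\,\partial_c\big)\int_r^\tau\rho(cq_r,\theta)\,d\theta=(c\,\partial_c-1)\,\rho(cq_r,r).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Almost surely $\det(q-Q-P)$ is a non-zero form of degree $nk$. On $\R$ its modulus is a constant times $\prod_{j=1}^{nk}|1-\omega_je^{2i\theta}|$, with $|\omega_j|\le1$. The factors with $|\omega_j|=1$ correspond to its real zeros. For $F(z)=\log(1-\omega e^{2iz})$ we have
\[
\frac1\pi\big(1-\Im F'(z)\big)=\frac1\pi\Re\frac{1+\omega e^{2iz}}{1-\omega e^{2iz}}.
\]
The boundary value of this Poisson kernel is a probability measure on $\R/\pi\mathbb Z$. When $|\omega|=1$ it is the point mass at the corresponding zero. Thus $\rho(q,\theta)\,d\theta$ is the expected sum of $nk$ probability measures, and it dominates the expected counting measure of the real zeros.

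By Rellich's theorem, the number of positive eigenvalues of $P+Q-q$ changes across a real zero by at most the multiplicity of that zero, and it is constant elsewhere. Its expectation is $T(\theta,q(\theta))$. This proves (a).

For (b), choose $\delta$ so that the intervals $[r-\delta,r+\delta]$ are disjoint and $|q'|$ is bounded below on them. For large $c$, the matrix $cq-Q-P$ has definite derivative on each interval and is itself definite outside their interiors. So on each interval all $n$ eigenvalues cross zero once, in the direction of $q'(r)$. This accounts for all $nk$ zeros of the determinant, and (b) follows.

For (c), write $F=F_{cq_r}$ and $L(\theta)=V(\theta,cq_r(\theta))$. The chain rule gives $\partial_rL=-\cot(\theta-r)\,c\,\partial_cL$, and $c\,\partial_cL$ vanishes at $\theta=r$. Hence the bounded holomorphic function
\[
(\partial_rF)(z)+\cot(z-r)\,c\,\partial_c\big(F(z)-F(r)\big)
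\]
has zero real part on $\R$, so it is constant. Comparing $z=\tau$ with $z\to r$ yields
\[
(\partial_rF)(\tau)-(\partial_rF)(r)+\cot(\tau-r)\,c\,\partial_c\big(F(\tau)-F(r)\big)=c\,\partial_cF'(r).
\]
The integral in (c) equals $\frac1\pi\big(nk(\tau-r)-\Im(F(\tau)-F(r))\big)$. Differentiating its lower limit contributes $-\rho(cq_r,r)$. By the last display, the remaining terms add up to $c\,\partial_c\rho(cq_r,r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{scalar}]
\emph{The loop.} Put $u_j=\arctan s_j$, and extend by $u_{j+k+1}=u_j+\pi$. Stage $j$ is the path
\[
q_r(\theta)=\pm\sin(\theta-r)\prod_{i=j+1}^{j+k-1}\sin(\theta-u_i),\qquad u_{j-1}\le r\le u_j.
\]
It runs from a multiple of $\ell_j$ to a multiple of $\ell_{j-1}$, with indices modulo $k+1$. Up to sign, stage $j$ ends where stage $j-1$ begins. Run through the stages $j=2k+2,\dots,1$, choosing the signs so that the path is continuous.

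Fix $\tau\notin\{u_j\}$. Along the path $q(\tau)$ changes sign exactly twice. So the path is a closed loop, consisting of one arc where $q(\tau)>0$ and one where $q(\tau)<0$. Its $2k+2$ \emph{corners}, where two stages meet, lie one on each half of each line $\R\ell_j$. All forms on the loop have simple zeros, so Lemma \ref{rholemma}(b) applies.

For $q$ on the loop and $c>0$ set
\[
N_q(c;\alpha,\beta)=\int_\alpha^\beta\rho(cq,\theta)\,d\theta-\lim_{c'\to\infty}\int_\alpha^\beta\rho(c'q,\theta)\,d\theta.
\]
By (b) the limit exists, and $N_q$ vanishes for large $c$. If $\alpha$ and $\beta$ are both zeros of $q$, it vanishes for $c\ge c_0$. By (a), $N_q$ is $\pi$-periodic in $\alpha$ and in $\beta$, and $|N_q|\le nk$.

\emph{Within a stage.} Let $\epsilon=\sgn q_r'(r)$ and $N(c,r)=N_{q_r}(c;r,\tau)$. Put
\[
\tilde\rho(c,r)=\rho(cq_r,r)+\epsilon\,\partial_\theta T(r,0)+c\,|q_r'(r)|\,\partial_yT(r,0).
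\]
The last two terms are $\epsilon\frac d{d\theta}T(\theta,cq_r(\theta))$ at $\theta=r$. So $\tilde\rho\ge0$ by (a), and $\tilde\rho=0$ for $c\ge c_0$ by (b).

Suppose that $q_r(\tau)\neq0$. By (b), the limit in the definition of $N(c,r)$ is $\epsilon T(r,0)$ plus a locally constant function of $r$, and it is attained for large $c$, locally uniformly in $r$. Thus (c) becomes
\begin{equation}\label{transport}
\partial_rN+\cot(\tau-r)\,c\,\partial_cN=(c\,\partial_c-1)\tilde\rho.
\end{equation}

Let $f\in C_c^\infty(0,\infty)$, and put
\[
\gamma(x)=xH(f)'(x)=\frac1x\int_0^xf(y)\,dy.
\]
Then $x\gamma'+\gamma=f$, and $\gamma$ vanishes near $0$. On the arc where $q(\tau)>0$ define
\[
J(r)=\int_0^\infty N(c,r)\,\gamma(cq_r(\tau))\,\frac{dc}c.
\]
The integrand has compact support in $c$. On $\gamma(cq_r(\tau))$ the operator $\partial_r$ acts as $-\cot(\tau-r)\,c\,\partial_c$. Two integrations by parts and \eqref{transport} therefore give
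\begin{equation}\label{Jprime}
J'(r)=\int_0^\infty\big[(c\,\partial_c-1)\tilde\rho\big]\,\gamma(cq_r(\tau))\,\frac{dc}c=-\int_0^\infty\tilde\rho(c,r)\,f(cq_r(\tau))\,\frac{dc}c.
\end{equation}

\emph{At a corner.} Suppose that at the corner $q$ the moving zero changes from $r'$ to $r''$. By Fubini's theorem, $J$ jumps by
\begin{equation}\label{jump}
\int_0^\infty N_q(c;r'',r')\,\gamma(cq(\tau))\,\frac{dc}c=\int_0^\infty\nu_q(c)\,f(cq(\tau))\,\frac{dc}c,
\end{equation}
where $\nu_q(c)=c\int_c^\infty N_q(s;r'',r')\,s^{-2}\,ds$. The function $\nu_q$ does not depend on $\tau$, is bounded by $nk$ in absolute value, and vanishes for $c\ge c_0$. If $k=1$, then $r'\equiv r''$ modulo $\pi$, so $\nu_q=0$.

\emph{At the ends of the arc.} Here $q_r(\tau)$ is small, so only $c\ge c_0$ contributes to $J$. Take the representative of the moving zero that is close to $\tau$. At the start of the arc it lies to the right of $\tau$, and $q'<0$ there. At the end it lies to the left, and $q'>0$. By (b), $N=T(\tau,cq_r(\tau))$ near the start, and $N=-T(\tau,cq_r(\tau))$ near the end. So $J$ starts at
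\[
\int_0^\infty T(\tau,y)\,H(f)'(y)\,dy=\E\tr H(f)(P(\tau)+Q(\tau))
\]
and ends at the negative of this number. Adding up \eqref{Jprime} and \eqref{jump}, we find
\begin{equation}\label{smoothed}
\E\tr H(f)(P(\tau)+Q(\tau))=\frac12\sum_{\text{stages}}\iint f(cq_r(\tau))\,\tilde\rho(c,r)\,\frac{dc}c\,dr-\frac12\sum_{\text{corners }q}\int f(cq(\tau))\,\nu_q(c)\,\frac{dc}c.
\end{equation}
The sums may be taken over the whole loop, since the other arc contributes nothing. For $f\in C_c^\infty(-\infty,0)$ we argue in the same way on the other arc. There $N=\pm(n-T)$ at the ends, and we again obtain \eqref{smoothed}. The measures on the right depend on neither $f$ nor $\tau$.

\emph{Removing the smoothing.} Let the support of $\zeta$ shrink to $0$. Along a subsequence, each $\nu_q$ converges weak$^*$ in $L^\infty(0,c_0)$. The stage measures are positive and have uniformly bounded supports. By \eqref{smoothed} with $f\ge0$, their masses on compact subsets of $\V_k\setminus\{0\}$ are uniformly bounded. So a further subsequence converges vaguely.

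Let $\mu^-$ be the negative part of the limiting corner terms, and let $\mu^+$ be everything else. Then $\mu^-$ is as stated. Identity \eqref{scalarid} holds for $f\in C_c^\infty(\R\setminus\{0\})$, first for $\tau\notin\{u_j\}$ and then for all $\tau$ by continuity.

For fixed $\tau$ this is an equality of Radon measures on $\R\setminus\{0\}$. Together with the bound on $\mu^-$, it shows that the images of $\mu^\pm$ on $\R\setminus\{0\}$ have bounded support and are at most a constant times $dy/|y|$. Hence \eqref{scalarid} holds for every admissible $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
(1) Let $\Pi$ be a real polynomial of degree $k-1$ with $k-1$ distinct real zeros, and let
\[
P(t)=\Pi(t)\begin{bmatrix}t&1\\1&-t\end{bmatrix}.
\]
By \eqref{mainid} with $g(x)=x^2$, the total mass of $\mu_t$ vanishes at each zero of $\Pi$. This mass is a non-negative polynomial in $t$. If its degree is less than $2k-2$, it is therefore identically zero. Then \eqref{mainid} says that the eigenvalues $\pm\Pi(t)\sqrt{1+t^2}$ are $q_1(t)$ and $q_2(t)$. So $q_1^2=\Pi^2(1+t^2)$, which is impossible.

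(2) Let
\[
A=\begin{bmatrix}1&0\\0&2\end{bmatrix},\qquad B=\begin{bmatrix}0&1\\1&0\end{bmatrix},\qquad P(t)=t^{k-2}(tA+B)^2,
\]
and suppose that a positive measure $\mu$ on $\V_k\setminus\{0\}$ satisfies \eqref{scalarid}. Taking $f(x)=x^2$ gives $\int q(t)^2\,d\mu=O(t^{2k-4})$ as $t\to0$. By Fatou's lemma, $t^{k-2}$ divides almost every $q$. After dividing by it, we may assume that $k=2$ and that \eqref{scalarid} holds for $t\neq0$.

The choice $f(x)=\max(-x,0)$ shows that almost every $q$ is non-negative on $\R$. For $t\ge1$ the matrix $tA+B$ is positive definite, so $f(x)=|x|^{1/2}$ gives
\[
\int\sqrt{q(t)}\,d\mu(q)=\tfrac43\tr(tA+B)=4t\qquad(t\ge1).
\]
The square root of a non-negative $q\in\V_2$ is convex, and it is strictly convex unless $q=(at+b)^2$. So $\mu$ is carried by such squares. Let $\tilde\mu$ be its symmetric lift to the pairs $(a,b)\ne0$. Testing at $t=1,2$ with an $f$ that vanishes on a large interval shows that $\tilde\mu$ has bounded support.

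Let $\sigma$ be the symmetrization of $\mu_{A,B}$, and let $\sigma^s$ be its image under multiplication by $s$. For integers $p\ge1$, \eqref{scalarid} and \eqref{hein} give
\[
\int(at+b)^{2p}\,d\tilde\mu=\frac{\tr(tA+B)^{2p}}{p(p+1)}=\Big(4-\frac2{p+1}\Big)\int(at+b)^{2p}\,d\sigma.
\]
The functions $(at+b)^{2p}$ span the homogeneous polynomials of degree $2p$ in $(a,b)$. It follows that
\begin{equation}\label{neg}
\tilde\mu=4\sigma-4\int_0^1s\,\sigma^s\,ds\qquad\text{on }\R^2\setminus\{0\}.
\end{equation}
Indeed, after multiplication by $a^2+b^2$, both sides are finite, symmetric and compactly supported, and they have the same even moments.

By \cite[Theorem 1.7 and Remark 3.2]{H}, away from the two lines $a^2=2b^2$ the measure $\mu_{A,B}$ has density
\[
\frac1{2\pi}\sum_{i=1}^2\Big|\Im\lambda_i\big((I-A/a)(bA-aB)^{-1}\big)\Big|.
\]
For $0<|a|<1$ the matrix $I-A/a$ is definite, so the eigenvalues are real and the density vanishes. At $(3/2,0)$ the eigenvalues are $\pm2i/9$, so the density is positive nearby.

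If $U$ is a small disc around $(1/2,0)$, then $\sigma(U)=0$, while $\sigma^s(U)>0$ for $s$ close to $1/3$. Now \eqref{neg} gives $\tilde\mu(U)<0$, a contradiction.
\end{proof}

\begin{rem}\label{clifford}
Corollary \ref{corJ}, and with it Theorem \ref{main}, does not extend to arbitrary linear combinations of Hermitian matrices. Let $\Gamma_1,\dots,\Gamma_7$ be anticommuting Hermitian unitaries. They are traceless, and $\frac1n\tr e^{\langle x,\Gamma\rangle}=\cosh|x|$. Every polynomial $G$ on $\R^7$ can be written as $G(a)=\sum_ig_i(\langle x_i,a\rangle)$ with polynomials $g_i$, and then
\[
\frac1n\sum_i\tr g_i(\langle x_i,\Gamma\rangle)=G(\partial)\cosh|x|\,\Big|_{x=0}.
\]
For $G(a)=|a|^{2j}$ this equals $(2j+1)(2j+3)(2j+5)/15$. So for $G(a)=\varphi(|a|)$, with $\varphi$ an even polynomial, it equals
\[
\tfrac1{15}\big(\varphi'''+12\varphi''+33\varphi'+15\varphi\big)(1).
\]
Choose $\varphi(0)=\varphi'(0)=0$ and $\varphi''(r)=(r^{2j}-\frac34r^{4j})^2$. Then $G$ is convex and $G(0)=0$. But $\varphi'''(1)=-j/2$, while $\varphi(1),\varphi'(1),\varphi''(1)\le1$. The expression above is therefore negative for $j>120$, and the analogue of \eqref{jensen} fails.
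\end{rem}

\end{document}
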